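\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\NE}{\overline{NE}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}

\begin{document}

\title[Manifolds swept out by hypersurfaces]{On projective manifolds swept out by hypersurfaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watanabe proved that a projective manifold swept out by smooth cubic hypersurfaces of large dimension is a linear projective bundle or a cubic fibration. We give a direct proof, based on Mori's cone theorem and Zak's theorem on tangencies, which uses no classification of Fano manifolds. The same proof works for hypersurfaces of every degree, and so confirms a conjecture of Suzuki.
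\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $n$-dimensional projective manifold $X\subset\PP^N$ tends to be fibered when it is swept out by subvarieties of low degree and of dimension above $n/2$. E.~Sato \cite{Sa} established this for linear spaces of dimension at least $[\frac n2]+1$, and M.~C.~Beltrametti and P.~Ionescu \cite{BI} for quadrics of dimension at least $[\frac n2]+2$. The next case is due to K.~Watanabe. Here a \emph{hypersurface} means a hypersurface in some linear subspace of $\PP^N$.

\begin{them}[{\cite[Theorem~1.1]{Wa}}]\label{cubic}
Suppose that a general point of a complex projective manifold $X\subset\PP^N$ of dimension $n\geq5$ lies on a smooth cubic hypersurface $S\subset X$ of dimension $s>[\frac n2]+2$. Then these cubics are contracted by the contraction $\varphi:X\to Y$ of an extremal ray, and either $\varphi$ is a linear projective bundle or its general fiber is a cubic hypersurface.
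\end{them}

T.~Suzuki \cite{Su1,Su2} conjectured the analogue for degree $d$ and dimension $s\geq[\frac n2]+d$. He proved it for $d=4$. For arbitrary $d$ he proved it assuming both Hartshorne's conjecture on complete intersections and the stronger bound $s\geq\frac{2n-1}{3}+d$.

Our purpose is to give a simpler proof of Theorem~\ref{cubic}. The value of the degree plays no role in it, so we prove the following statement, of which Theorem~\ref{cubic} is the case $d=3$. We know of no earlier proof for $d\geq5$.

\begin{them}\label{main}
Let $d\geq1$ and $s\geq[\frac n2]+d$. Suppose that a general point of a complex projective manifold $X\subset\PP^N$ of dimension $n$ lies on a smooth $s$-dimensional hypersurface $S\subset X$ of degree $d$. Then all such hypersurfaces are contracted by the contraction $\varphi:X\to Y$ of an extremal ray, and either $\varphi$ is a linear projective bundle or its general fiber is a hypersurface of degree $d$.
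\end{them}

The characterization of cubics in \cite[Corollary~1.2]{Wa} extends accordingly.

\begin{cor}\label{char}
Let $d\geq2$, and let $X\subset\PP^N$ be a nondegenerate complex projective manifold of dimension $n$, where $2d-1\leq n<N$. Then $X$ is a hypersurface of degree $d$ if and only if a general point $x$ lies on a smooth hypersurface $S_x\subset X$ of degree $d$ and dimension $s\geq[\frac n2]+d$, with $S_x\cap S_{x'}\neq\emptyset$ for general $x,x'$.
\end{cor}

As in \cite{BI} and \cite{Wa}, we begin with a large family of lines and its contraction. The main task is to identify the general fiber $F$. In \cite{Wa} this is done in three stages. Wi\'sniewski's theorem shows that $F$ has Picard number one. The nondegeneracy theorem for varieties of minimal rational tangents, combined with a proposition of Zak, bounds the index of $F$ from below. Finally $F$ is located in the classifications of Kobayashi--Ochiai and Fujita.

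We replace these stages by writing down the linear span of $F$. For a general line $l\subset S$ it is
\[
\Pi=\Big\langle\, S,\ \bigcap_{z\in l}\TT_zX\,\Big\rangle ,
\]
where $\TT_zX$ is the embedded tangent space. Two dimension counts, each followed by the theorem on tangencies, show that chains of general lines starting on $S$ never leave $\Pi$. Hence $F\subset\Pi$. The shape of $\Pi$ then shows that $F$ has codimension at most one in it, and adjunction gives the degree. Apart from standard facts on lines and on hypersurfaces, we quote only the cone and contraction theorems and the theorem on tangencies.

Several ingredients are known, and we reprove them in the form we need. The extremality in Lemma~\ref{ray} is due to Beltrametti, Sommese and Wi\'sniewski \cite{BSW}. Lemmas~\ref{const} and~\ref{chain} are versions of standard arguments on chains of free curves \cite[IV.4]{Ko}. The count in Proposition~\ref{first} is a variant of the one behind \cite[Chap.~I, Proposition~2.16]{Za}, which Watanabe applies to the same pair of varieties of lines. Proposition~\ref{ein} is a theorem of Ein \cite[Theorem~1.7]{Ein}, and the use of the twisted conormal bundle in its proof is his idea. What we add is the construction of $\Pi$ and its propagation along lines, in Propositions~\ref{first} and~\ref{second}.

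Section~2 collects the background, and Section~3 proves Theorem~\ref{main}. Section~4 proves Ein's theorem and can be skipped by a reader willing to quote it, as \cite{Wa} does. We do not discuss the separate results of \cite{Wa} on planes and Segre threefolds. The ground field is $\CC$ throughout.

\section{Preliminaries}

We write $H$ for the hyperplane class and $\langle\,\cdot\,\rangle$ for the linear span. The empty set has dimension $-1$. If $R\subset M\times\PP^N$ is constructible and dominates a variety $M$, then $y\mapsto\langle R_y\rangle$ is a morphism from a dense open subset of $M$ to a Grassmannian. Indeed, the linear forms vanishing on the fibers $R_y$ form a constructible family of vector spaces.

\subsection{Families of lines}

Let $M\subset\PP^N$ be a projective manifold. Let $F_1(M)$ be its Hilbert scheme of lines, and $F_1(y,M)$ the scheme of those passing through $y$. The latter is a closed subscheme of $\PP_*(T_yM)$, the projective space of lines through $y$ in $\TT_yM$. A \emph{covering family} is an irreducible component of $F_1(M)$ whose members cover $M$. A line is \emph{free} if its normal bundle in $M$ is globally generated. The following facts are standard; see \cite[II.1, II.3]{Ko} and \cite[\S1]{Hw}.

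\begin{itemize}
\item[(L1)] Each component of $F_1(y,M)$ containing $l$ has dimension at least $-K_M.l-2$.
\item[(L2)] The points lying on no non-free line form a dense open set $M^\circ\subset M$. The scheme $F_1(M)$ is smooth at each line meeting $M^\circ$. The evaluation map from the universal line to $M$ is smooth over $M^\circ$, and its fiber $F_1(y,M)$ over $y\in M^\circ$ has dimension $-K_M.l-2$ at $l$.
\item[(L3)] A general member of a covering family misses any given closed subset of codimension at least two.
\end{itemize}

For a line $l\subset M$, put
\[
\TT_lM:=\bigcap_{z\in l}\TT_zM .
\]
Write $\hat l\subset\CC^{N+1}$ for the plane over $l$. The bundle $N_{l/\PP^N}(-1)$ is trivial with fiber $\CC^{N+1}/\hat l$, and a vector defines a section of the subbundle $N_{l/M}(-1)$ exactly when it lies over $\TT_lM$. These sections are the first-order deformations of $l$ in $M$ which fix a chosen point. This gives:

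\begin{itemize}
\item[(L4)] For \emph{every} $y\in l\cap M^\circ$, the embedded tangent space of $F_1(y,M)$ at $l$ consists of the lines through $y$ in $\TT_lM$. In particular, $\dim\TT_lM=-K_M.l-1$ if $l$ meets $M^\circ$.
\end{itemize}

\begin{lem}\label{const}
Let $\psi:M\dashrightarrow\PP^r$ be a rational map which is constant on a general member $l$ of a covering family of lines. Let $B\subset M$ be an irreducible closed subvariety all of whose curves are numerically proportional to $l$ in $M$. Then $\psi$ is constant on the part of $B$ where it is defined.
\end{lem}

\begin{proof}
The map is given by a linear system of divisors $D$ whose base locus has codimension at least two. By (L3) the line $l$ misses the base locus. Since $\psi(l)$ is a point, $D.l=0$. So $D$ has degree zero on every curve of $B$, and a member of the system which meets $B$ must contain $B$. Thus every hyperplane through one point of $\psi(B)$ contains $\psi(B)$.
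\end{proof}

\subsection{Tangencies}

\begin{them}[{Zak \cite[Chap.~I, Corollary~1.8]{Za}}]\label{zak}
Let $M\subset\PP^r$ be a projective manifold and $\Pi\subset\PP^r$ a linear subspace not containing $M$. Then $\{z\in M\mid \TT_zM\subset\Pi\}$ has dimension less than $r-\dim M$.
\end{them}

Zak assumes $M$ nondegenerate and bounds the dimension of a nonempty tangency locus by $\dim\Pi-\dim M$. The form above follows on replacing $\PP^r$ by $\langle M\rangle$ and $\Pi$ by $\Pi\cap\langle M\rangle$.

\subsection{Extremal contractions}

\begin{them}[{\cite[Theorem~6.1]{De}, \cite[Theorem~3.7]{KM}}]\label{cone}
For a projective manifold $X$ of dimension $n$,
\[
\NE(X)=\NE(X)_{K_X\geq0}+\sum_i\RR_{\geq0}[\Gamma_i],
\]
where the $\Gamma_i$ are rational curves which span extremal rays and satisfy $0<-K_X.\Gamma_i\leq n+1$. For each of these rays there is a morphism with connected fibers onto a normal projective variety which contracts exactly the curves whose class is in the ray.
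\end{them}

\section{Projective manifolds swept out by hypersurfaces}

Let $X$, $d$ and $s$ be as in Theorem~\ref{main}, and put $q:=s-d$. The hypothesis on $s$ reads
\begin{equation}\label{q}
2q\geq n-1 .
\end{equation}
The letter $S$ always denotes a smooth $s$-dimensional hypersurface of degree $d$ in $X$. Either $S$ is linear or $s\geq3$, so its Picard group is generated by $H$, by the Lefschetz theorem. For $y\in S$, the scheme $F_1(y,S)$ is cut out by $d-1$ equations in $\PP_*(T_yS)\cong\PP^{s-1}$. It is therefore nonempty, and all its components have dimension at least $q$. Every line $l\subset S$ has $-K_S.l=q+2$.

\subsection{Family of lines}

Some $S$ passes through a point $y_0\in X^\circ$. Hence $F_1(y_0,X)$ has a component of some dimension $p\geq q$. Let $\K$ be the component of $F_1(X)$ containing it. By (L2), $\K$ is a covering family, and $-K_X.l=p+2$ for $l\in\K$. For $y\in X$, let $\K_y\subset\PP_*(T_yX)\cong\PP^{n-1}$ be the set of $\K$-lines through $y$, and let $C_y\subset X$ be their union.

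\begin{lem}\label{meet}
For any $y\in X$, every irreducible closed set $Z\subset F_1(y,X)$ of dimension at least $q$ meets $\K_y$. If $y\in X^\circ$, then $Z\subset\K_y$, and $\K_y$ is smooth and irreducible of dimension $p$.
\end{lem}

\begin{proof}
We have $\dim\K_y\geq p$ by semicontinuity, and $p+q\geq n-1$ by \eqref{q}. So $Z$ and $\K_y$ meet in $\PP^{n-1}$. If $y\in X^\circ$, then by (L2) $\K_y$ is a union of $p$-dimensional connected components of the smooth scheme $F_1(y,X)$. Hence $Z\subset\K_y$. There is only one such component, because $2p\geq n-1$.
\end{proof}

\begin{lem}\label{ray}
The class of a $\K$-line spans an extremal ray. Its contraction $\varphi:X\to Y$ maps every $S$ to a point.
\end{lem}

\begin{proof}
The divisor $K_X+(p+2)H$ has degree zero on $\K$-lines and is positive on $\NE(X)_{K_X\geq0}\setminus\{0\}$. So it is nonpositive on one of the extremal curves $\Gamma$ of Theorem~\ref{cone}. Then
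\[
(p+2)\,H.\Gamma\leq-K_X.\Gamma\leq n+1<2(p+2).
\]
Thus $\Gamma$ is a line with $-K_X.\Gamma\geq p+2$. Take $y\in\Gamma$. By (L1) and Lemma~\ref{meet}, a component of $F_1(y,X)$ containing $\Gamma$ also contains a $\K$-line. Hence $\K$-lines are numerically equivalent to $\Gamma$. By Lemma~\ref{meet} again, every $S$ contains a $\K$-line. Since $S$ has Picard number one, it is contracted.
\end{proof}

Call a subset $A\subset X^\circ$ \emph{stable} if $C_y\cap X^\circ\subset A$ for all $y\in A$.

\begin{lem}\label{chain}
There is a dense open set $U\subset X^\circ$ with the following property. For $x\in U$, the fiber $F$ of $\varphi$ through $x$ is smooth and irreducible, and $F\subset\langle A\rangle$ for every stable set $A$ containing $x$.
\end{lem}

\begin{proof}
For $x\in X^\circ$ put $P_0(x):=\{x\}$ and
\[
P_{k+1}(x):=\big\langle P_k(y)\ \big|\ y\in C_x\cap X^\circ\big\rangle .
\]
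So $P_k(x)$ is spanned by the points reached from $x$ in $k$ steps along $\K$-lines, each step ending in $X^\circ$. It lies in $\langle A\rangle$ for every stable $A\ni x$.

Each $P_k$ is a morphism from a dense open set to a Grassmannian, and $P_k(x)\subset P_{k+1}(x)$. Dimensions being bounded, there are $k$ and a dense open set $U$ on which $P_k$ is a morphism and $P_k=P_{k+1}$. Shrink $U$ so that the fibers of $\varphi$ meeting it are smooth, hence irreducible.

If $x,y\in U$ lie on a $\K$-line, then $P_k(y)\subset P_{k+1}(x)=P_k(x)$, and by symmetry $P_k(y)=P_k(x)$. By Lemma~\ref{const}, $P_k$ is constant on $F\cap U$. Since $y\in P_k(y)$ for all $y$, we get $F\subset P_k(x)\subset\langle A\rangle$.
\end{proof}

\subsection{Linear span of a general fiber}

By (L4), the next lemma is a statement about the tangent spaces of the manifold $\K_y\subset\PP^{n-1}$. Part (i) is then clear, and part (ii) is Theorem~\ref{zak}.

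\begin{lem}\label{tang}
Let $y\in X^\circ$, and let $\Pi\subset\PP^N$ be a linear subspace.
\begin{enumerate}
\item[(i)] If $C_y\subset\Pi$, then $\TT_lX\subset\Pi$ for all $l\in\K_y$.
\item[(ii)] If $\{l\in\K_y\mid\TT_lX\subset\Pi\}$ has dimension at least $n-1-p$, then $C_y\subset\Pi$.
\end{enumerate}
\end{lem}

From now on fix a general point $x\in U$, a hypersurface $S$ through $x$, and the fiber $F$ of $\varphi$ through $x$.

\begin{pro}\label{first}
The linear space $\Pi:=\langle S,C_y\rangle$ is the same for all general $y\in S$, and $\dim\Pi\leq p+d+1$.
\end{pro}

\begin{proof}
Let $y\in S^\circ\cap X^\circ$. By (L2) and Lemma~\ref{meet}, $Z:=F_1(y,S)$ is a smooth subvariety of $\K_y$ of pure dimension $q$. We claim that
\begin{equation}\label{span}
\langle S,C_y\rangle=\langle S,\TT_lX\rangle\qquad\text{for every }l\in Z .
\end{equation}
The inclusion $\supset$ is Lemma~\ref{tang}(i). For the converse, let $h$ be a hyperplane containing $S$ and $\TT_lX$. Its equation gives a section of $\OO_{\K_y}(1)$ vanishing on $Z$. The differential of this section along $Z$ is a section of $N_{Z/\K_y}^\vee(1)$, a bundle of rank $p-q$. By (L4) it vanishes at $l'\in Z$ exactly when $\TT_{l'}X\subset h$. It vanishes at $l$, so its zero locus has dimension at least
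\[
q-(p-q)\geq n-1-p ,
\]
by \eqref{q}. Lemma~\ref{tang}(ii) gives $C_y\subset h$, which proves \eqref{span}.

The right side of \eqref{span} does not involve the point $y\in l$. So the rational map $y\mapsto\langle S,C_y\rangle$ is constant on a general line of a covering family of $S$. It is then constant on $S$, by Lemma~\ref{const} with $M=B=S$.

Finally, $\langle S\rangle\cap\TT_lX$ contains $\TT_lS$. Hence \eqref{span} and (L4) give
\[
\dim\Pi\leq(s+1)+(p+1)-(q+1)=p+d+1.\qedhere
\]
\end{proof}

\begin{pro}\label{second}
The fiber $F$ is contained in $\Pi$.
\end{pro}

\begin{proof}
The set $G:=\{y\in X^\circ\mid C_y\subset\Pi\}$ is closed in $X^\circ$, because the evaluation map of $\K$ is open over $X^\circ$. By Proposition~\ref{first} it contains $S\cap X^\circ$. Let $A$ be an irreducible component of $G$ containing $S\cap X^\circ$. Then $x\in A\subset\Pi$, so by Lemma~\ref{chain} it suffices to show that $A$ is stable.

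Consider
\[
I:=\{(y,l,z)\mid y\in A,\ l\in\K_y,\ z\in l\cap X^\circ\},\qquad \pi:I\to\Pi,\quad(y,l,z)\mapsto z .
\]
By (L2) and Lemma~\ref{meet}, $I$ is irreducible of dimension $\dim A+p+1\geq s+p+1$. Thus every nonempty fiber of $\pi$ has dimension at least
\[
(s+p+1)-(p+d+1)=q .
\]

Let $z\in\pi(I)\setminus A$. Since $A$ is closed in $X^\circ$, a line through $z$ meets $A$ in finitely many points. So the $\K$-lines through $z$ which meet $A$ form a family of dimension at least $q\geq n-1-p$. Each such line $l$ satisfies $\TT_lX\subset\Pi$, by Lemma~\ref{tang}(i) at a point of $l\cap A$. Now Lemma~\ref{tang}(ii) at $z$ gives $z\in G$.

We have shown that $A\subset\pi(I)\subset G$. As $\pi(I)$ is irreducible and $A$ is a component of $G$, it follows that $\pi(I)=A$. This says that $A$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\varphi$ from Lemma~\ref{ray}, and let $y\in S$ be general. The fiber $F$ contains $S$ and $C_y$, so $\langle F\rangle=\Pi$ by Proposition~\ref{second}. The space $\TT_yF$ contains $C_y$ and $\TT_yS$, and $\TT_yS$ has codimension at most one in $\langle S\rangle$. Hence $\TT_yF$ has codimension at most one in $\Pi=\langle S,C_y\rangle$. As $F$ is smooth, either $F=\Pi$, or $F$ is a hypersurface of some degree $e\geq2$ in $\Pi$.

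If $F=\Pi$, the general fiber of $\varphi$ is a linear space of dimension at least $s>n/2$. Then $\varphi$ is a linear projective bundle by Proposition~\ref{ein} below.

Otherwise, adjunction and $K_F=K_X|_F$ give, for a $\K$-line $l\subset F$,
\[
p+2=-K_F.l=\dim\Pi+1-e\leq p+2+d-e .
\]
So $e\leq d$. Suppose that $e<d$. The equation of $F$ vanishes on $S$, hence on all of $\langle S\rangle\cong\PP^{s+1}$. At most $\dim\Pi-(s+1)\leq n-s<s+1$ of its partial derivatives are then nonzero on $\langle S\rangle$, in coordinates adapted to this subspace. They have a common zero there, contrary to the smoothness of $F$. Therefore $e=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{char}]
If $X$ is a hypersurface of degree $d$, take $S_x=X$. Conversely, if $S_x$ and $S_{x'}$ meet, then $\varphi(x)=\varphi(x')$. So $Y$ is a point. Since $X$ is not linear, Theorem~\ref{main} shows that it is a hypersurface of degree $d$.
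\end{proof}

\section{Case where a general fiber is linear}

\begin{pro}[{cf.\ \cite[Theorem~1.7]{Ein}}]\label{ein}
Let $X\subset\PP^N$ be a projective manifold of dimension $n$, and $\varphi:X\to Y$ the contraction of an extremal ray. If the general fiber is a linear space of dimension $f>n/2$, then $\varphi$ is a linear $\PP^f$-bundle.
\end{pro}

\begin{proof}
We may assume that $c:=n-f$ is positive. Let $W$ be the closure, in the Grassmannian, of the family of general fibers. It is irreducible of dimension $c$, and its universal family $\mathscr U$ has a birational morphism $\mu:\mathscr U\to X$.

Let $P$ be any member of $W$, and put $\N:=N_{P/X}$. This bundle is a specialization of trivial bundles, so its Chern classes vanish and $h^0(\N)\geq c$. The bundle $\N^\vee(1)$ is globally generated, being a quotient of $N^\vee_{P/\PP^N}(1)$, and its top Chern class is $H^c$. The zero locus $\Sigma\subset P$ of a general section is therefore smooth of codimension $c$ and degree one. So $\Sigma$ is a linear space of dimension $f-c\geq1$, and
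\[
\N^\vee(1)|_\Sigma\cong N_{\Sigma/P}\cong\OO_\Sigma(1)^{\oplus c}.
\]
Fix $z\in\Sigma$. Then $\N$ is trivial on some line through $z$, hence on a general line through $z$ in $P$. A section of $\N$ vanishing at $z$ must therefore be zero. Since $h^0(\N)\geq c$, the map $H^0(\N)\otimes\OO_P\to\N$ is an isomorphism at $z$. As $\det\N$ is trivial, it is an isomorphism everywhere.

Thus every member of $W$ has trivial normal bundle. The Hilbert scheme of $X$ is then smooth of dimension $c$ along $W$, so $W$ is smooth with tangent spaces $H^0(\N)$, and $\mu$ is \'etale. Being also proper and birational, $\mu$ is an isomorphism. This makes $X$ a linear $\PP^f$-bundle over $W$. The bundle projection contracts exactly the curves numerically proportional to a line in a general fiber, so it coincides with $\varphi$.
\end{proof}

\begin{thebibliography}{BSW}

\bibitem[BI]{BI} M.~C.~Beltrametti and P.~Ionescu, \emph{On manifolds swept out by high dimensional quadrics}, Math. Z. \textbf{260} (2008).

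\bibitem[BSW]{BSW} M.~C.~Beltrametti, A.~J.~Sommese and J.~A.~Wi\'sniewski, \emph{Results on varieties with many lines and their applications to adjunction theory}, in: Complex Algebraic Varieties (Bayreuth, 1990), Lecture Notes in Math. \textbf{1507}, Springer, 1992.

\bibitem[De]{De} O.~Debarre, \emph{Higher-Dimensional Algebraic Geometry}, Universitext, Springer, 2001.

\bibitem[Ein]{Ein} L.~Ein, \emph{Varieties with small dual varieties II}, Duke Math. J. \textbf{52} (1985), 895--907.

\bibitem[Hw]{Hw} J.-M.~Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lecture Notes \textbf{6}, Trieste, 2001.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem[Sa]{Sa} E.~Sato, \emph{Projective manifolds swept out by large-dimensional linear spaces}, Tohoku Math. J. \textbf{49} (1997), 299--321.

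\bibitem[Su1]{Su1} T.~Suzuki, \emph{On manifolds swept out by high dimensional hypersurfaces}, J. Pure Appl. Algebra (2015); summary in RIMS K\^oky\^uroku \textbf{1897}.

\bibitem[Su2]{Su2} T.~Suzuki, \emph{Families of rational curves and higher-dimensional algebraic geometry}, doctoral thesis, Waseda University, 2014.

\bibitem[Wa]{Wa} K.~Watanabe, \emph{On projective manifolds swept out by cubic varieties}, arXiv:1010.2300.

\bibitem[Za]{Za} F.~L.~Zak, \emph{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
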